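\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue}

\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Jh}{J_{\mathrm{hom}}}
\newcommand{\Eh}{E_{\mathrm{hom}}^{\ell}}
\newcommand{\blk}[2]{[#1,#2)_{\Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\title{A short proof of the $\Gamma$-limit for heterogeneous chains\\ with stochastic Lennard-Jones interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chains of particles with random interactions of Lennard-Jones type model heterogeneous nanowires. Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper proved that, for stationary ergodic interactions of finite range, the energy of such a chain $\Gamma$-converges almost surely to a deterministic integral functional given by an asymptotic cell formula.

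We give a short, self-contained proof of this theorem. It rests on one inequality: a chain can be lengthened, and its ends clamped, at a cost that does not depend on the number of particles. The singular potentials need no approximation, no relaxation theorem is used, and the only probabilistic input is Birkhoff's ergodic theorem. The H\"older, convexity and decay assumptions on the potentials turn out to be unnecessary.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the continuum limit of a chain of particles whose bonds vary at random, for instance because of impurities. The limit was identified by Lauerbach, Neukamm, Sch\"affner and Schl\"omerkemper \cite[Theorem~3.1]{LNSS}, see also the thesis \cite{Lauerbach}. Our purpose is to prove their theorem, in full generality, by a much shorter argument.

The chain consists of $n+1$ particles with positions $u^0=0,u^1,\dots,u^n=\ell$, and each particle interacts with $K$ neighbours on either side. For $K=1$ the energy is
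\[
 \frac1n\sum_{i=0}^{n-1}J_1\big(\tau_i\omega,\,n(u^{i+1}-u^i)\big),
\]
where $\omega$ is the random environment and $\tau_i$ is the shift. A typical potential is $A(\omega)z^{-12}-B(\omega)z^{-6}$ for $z>0$, extended by $+\infty$. Theorem~\ref{thm:main} says that the energy $\Gamma$-converges almost surely to $\int_0^1\Jh(u')\,\mathrm dx$, where $\Jh$ is the limit of a sequence of cell problems.

The main obstacle is the following. For each fixed mean strain $z$, the cell problems converge outside a null set, but this set depends on $z$. One usually passes from rational to real $z$ by equicontinuity, which the singularity of the potentials obstructs. In \cite{LNSS} the potentials are therefore truncated, the truncated problem is homogenized, and the truncation is removed by a delicate redistribution of strains. The liminf inequality is then proved with two auxiliary scales. The limsup inequality is proved successively for affine, piecewise affine and Sobolev functions, and is completed by a relaxation theorem and a separate treatment of the boundary data.

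We use monotonicity in place of equicontinuity. If one bond is not short, then all interactions across it are bounded, however compressed the other bonds may be. So any configuration can be made admissible for the cell problem with a larger mean strain at bounded cost: reset the bonds at both ends and put the missing length into a single crack. This is Lemma~\ref{lem:surgery}(iii), and it has three consequences. It gives the monotonicity and convexity of $\Jh$. It traps the cell problem at a real strain between those at two rational strains. Finally, it bounds the energy of an arbitrary piece of chain from below by a cell problem. Both $\Gamma$-inequalities then follow from one uniform partition of $[0,1]$, since deformations of finite energy are monotone functions.

Sections~\ref{sec:model} and~\ref{sec:main} contain the model and the theorem. Section~\ref{sec:cell} states what is needed about the cell problem, and Section~\ref{sec:proofs} contains all proofs. The textbook results that we use are recalled in the appendix.

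We close with earlier work and the origin of the ideas. Continuum limits of deterministic chains with fracture are derived in \cite{BDG,BG,SS}, and random chains with non-singular nearest neighbour interactions are treated in \cite{ILM}. The onset of fracture in random Lennard-Jones chains is studied in \cite{LS,LNSS2}. Opening a crack in order to meet a constraint is a known device. It serves to impose boundary conditions in \cite{BDG,SS}, and it appears in \cite{LNSS}, both in the liminf inequality and in the proof that $\Jh$ is monotone (Step~5 of the proof of Proposition~3.2 there). The difference here is that it is used on finite chains, before any limit is known to exist. Convexity by concatenation and the lower bound by partitioning also occur in \cite{LNSS}. The use of subadditivity in stochastic homogenization goes back to Dal Maso and Modica \cite{DM}. Lemma~\ref{lem:ergodic} is a bounded, one-dimensional version of the ergodic theorem of Akcoglu and Krengel \cite{AK}; we include its proof, which is the covering argument of Katznelson and Weiss \cite{KW} and Steele \cite{Steele}.

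\section{Discrete model -- random singular interactions}\label{sec:model}

\subsection{Potentials and random setting}

Let $(\Omega,\mathcal F,\mathbb P)$ be a probability space with an ergodic, measure preserving group action $(\tau_i)_{i\in\Z}$, and let $K\in\N$. The particles $i$ and $i+j$, $1\le j\le K$, interact through the potential $J_j(\tau_i\omega,\cdot)$.

\begin{assumption}\label{ass}
The functions $J_1,\dots,J_K:\Omega\times\R\to(-\infty,+\infty]$ are measurable in $\omega$ and have the following properties.
\begin{itemize}
\item[(A1)] $J_j(\omega,\cdot)$ is finite and continuous on $(0,\infty)$, and equals $+\infty$ on $(-\infty,0]$.
\item[(A2)] $J_j\ge-d$ for a constant $d\geq0$, and $\sup\{J_j(\omega,z):\omega\in\Omega,\ z\ge\rho\}<\infty$ for every $\rho>0$.
\item[(A3)] $\inf_{\omega\in\Omega}J_1(\omega,z)\to+\infty$ as $z\to0+$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:class}
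The hypotheses of \cite{LNSS} imply Assumption~\ref{ass}. Their condition (LJ1) contains (A1). Their condition (LJ2) provides constants $b,d$ and a convex function $\Psi\ge0$ with $\Psi(0+)=+\infty$, all independent of $\omega$ and $j$, such that
\[
 \tfrac1d\Psi(z)-d\le J_j(\omega,z)\le d\max\{\Psi(z),z\}\quad\text{for }z>0,\qquad |J_j(\omega,z)|\le b\quad\text{for }z\ge d .
\]
The first inequality gives $J_j\ge-d$ and (A3). It also shows that $\Psi$ is finite on $(0,\infty)$, hence bounded on $[\rho,d]$ by convexity. The other two inequalities now give (A2). The remaining hypotheses of \cite{LNSS}, including the moment condition (H1), will not be used.
\end{remark}

\subsection{Energy}

Let $\mathcal A_n$ be the set of continuous functions on $[0,1]$ that are affine on each interval $[\frac in,\frac{i+1}n]$, and write $u^i:=u(\frac in)$. For $\ell>0$ and $u\in L^1(0,1)$ set
\[
 E_n^\ell(\omega,u):=\frac1n\sum_{j=1}^K\sum_{i=0}^{n-j}J_j\Big(\tau_i\omega,\frac{n(u^{i+j}-u^i)}{j}\Big)
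 \qquad\text{if }u\in\mathcal A_n,\ u(0)=0,\ u(1)=\ell,
\]
and $E_n^\ell(\omega,u):=+\infty$ otherwise. For $z\in\R$ and $N\ge K$ the cell problem is
\[
 \Jh^{(N)}(\omega,z):=\frac1N\inf\bigg\{\sum_{j=1}^K\sum_{i=0}^{N-j}J_j\Big(\tau_i\omega,z+\frac{\phi^{i+j}-\phi^i}{j}\Big):\ \phi^i\in\R,\ \phi^s=\phi^{N-s}=0\text{ for }0\le s<K\bigg\}.
\]

\section{Continuum limit -- statement of the theorem}\label{sec:main}

As in \cite{LNSS}, $BV^\ell(0,1)$ is the space $BV(0,1)$ with the convention $u(0-)=0$ and $u(1+)=\ell$. Thus $Du=u'\mathcal L^1+D^su$ is a measure on $[0,1]$, whose singular part $D^su$ includes the jumps $u(0+)$ at $0$ and $\ell-u(1-)$ at $1$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold. There are a function $\Jh:\R\to(-\infty,+\infty]$ and a set $\Omega'\subset\Omega$ with $\mathbb P(\Omega')=1$ such that, for all $\omega\in\Omega'$ and all $\ell>0$:
\begin{itemize}
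\item[(i)] $\displaystyle \Jh(z)=\lim_{N\to\infty}\Jh^{(N)}(\omega,z)=\lim_{N\to\infty}\mathbb E\big[\Jh^{(N)}(\cdot,z)\big]$ for every $z\in\R$.
\item[(ii)] $E_n^\ell(\omega,\cdot)$ $\Gamma$-converges in $L^1(0,1)$ to
\[
 \Eh(u):=\begin{cases}\displaystyle\int_0^1\Jh(u'(x))\,\mathrm dx&\text{if }u\in BV^\ell(0,1),\ D^su\ge0,\\ +\infty&\text{otherwise.}\end{cases}
\]
\item[(iii)] $\displaystyle\lim_{n\to\infty}\inf_uE_n^\ell(\omega,u)=\min_u\Eh(u)=\Jh(\ell)$.
\end{itemize}
\end{theorem}

By Remark~\ref{rem:class}, this contains \cite[Theorem~3.1]{LNSS}. The proof is given in Section~\ref{sec:proofmain}.

Adding $d$ to all potentials preserves Assumption~\ref{ass}. It changes $E_n^\ell$ and $\Jh^{(n)}$ by the constant $\frac dn\sum_{j=1}^K(n-j+1)$, which tends to $Kd$. \emph{We may and do assume from now on that $J_j\ge0$.}

\section{Asymptotic cell formula}\label{sec:cell}

We work with strains instead of positions. Bond $i$ joins the particles $i$ and $i+1$. A \emph{block} is a set of bonds $I=\blk ab:=\{a,\dots,b-1\}$ with integers $0\le a<b$. The energy of the strains $\xi\in\R^I$ is
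\[
 H(I,\xi):=\sum_{j=1}^K\sum_{i=a}^{b-j}J_j\Big(\tau_i\omega,\frac{\xi_i+\dots+\xi_{i+j-1}}{j}\Big),
\]
where $\omega$ is suppressed in the notation. The term with indices $(i,j)$ \emph{involves} the bonds $i,\dots,i+j-1$. By (A1), $H(I,\xi)$ is finite if and only if all $\xi_i$ are positive. Let $\mathcal C(I,z)$ be the set of all $\xi\in\R^I$ that have mean $z$ and equal $z$ on the first $K-1$ and the last $K-1$ bonds of $I$ (on all of $I$, if it has fewer bonds). Put
\[
 m(I,z):=\inf\{H(I,\xi):\xi\in\mathcal C(I,z)\}.
\]
The substitutions $\xi_i=n(u^{i+1}-u^i)$ and $\xi_i=z+\phi^{i+1}-\phi^i$, respectively, give
\begin{equation}\label{eq:dictionary}
 E_n^\ell(\omega,u)=\tfrac1nH(\blk0n,\xi),\qquad \Jh^{(N)}(\omega,z)=\tfrac1N\,m(\blk0N,z),
\end{equation}
for $u\in\mathcal A_n$ with $u(0)=0$ and $u(1)=\ell$.

For $z>0$ define
\[
 c(z):=K^2\sup\{J_j(\omega,t):\omega\in\Omega,\ 1\le j\le K,\ t\ge z/K\}.
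\]
This is finite by (A2), and nonincreasing in $z$. A given bond is involved in at most $K^2$ terms. If its strain is at least $z$ and all other strains are positive, then each of these terms has argument at least $z/K$. Hence
\begin{equation}\label{eq:key}
 \text{if }\xi\in(0,\infty)^I\text{ and }\xi_k\ge z,\text{ the terms of }H(I,\xi)\text{ involving bond }k\text{ sum to at most }c(z).
\end{equation}
The next lemma lists three consequences of \eqref{eq:key}.

\begin{lemma}\label{lem:surgery}
Let $\omega\in\Omega$, let $I$ be a block, and let $z>0$ and $\xi\in\R^I$.
\begin{itemize}
\item[(i)] $0\le m(I,z)\le c(z)|I|$.
\item[(ii)] (Gluing) Let $I$ be the union of consecutive blocks $I_1,\dots,I_r$. If $\xi|_{I_k}\in\mathcal C(I_k,z_k)$ with $z_k\ge z$ for all $k$, then
\[
 H(I,\xi)\le\sum_{k=1}^rH(I_k,\xi)+(r-1)c(z).
\]
\item[(iii)] (Cracking) If $\sum_{i\in I}\xi_i\le(|I|-2K)z$, then
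\[
 m(I,z)\le H(I,\xi)+2Kc(z).
\]
\end{itemize}
\end{lemma}

A sequence of blocks $I_n=\blk{a_n}{b_n}$ is called \emph{regular} if $|I_n|\to\infty$ and $\sup_nb_n/|I_n|<\infty$. This holds whenever $a_n/n\to s$ and $b_n/n\to t>s$.

\begin{proposition}\label{prop:cell}
There is a continuous, convex, nonincreasing function $\Jh:\R\to[0,+\infty]$, finite exactly on $(0,\infty)$, and there is a set $\Omega'$ with $\mathbb P(\Omega')=1$, such that the following holds for every $\omega\in\Omega'$ and every regular sequence $(I_n)$.
\begin{itemize}
\item[(a)] If $z\ge0$ and $\xi^n\in\R^{I_n}$ satisfy $\limsup_n\frac1{|I_n|}\sum_{i\in I_n}\xi^n_i\le z$, then
\[
 \liminf_{n\to\infty}\frac{H(I_n,\xi^n)}{|I_n|}\ge\Jh(z).
\]
\item[(b)] If $z_n\to z>0$, then $m(I_n,z_n)/|I_n|\to\Jh(z)$.
\end{itemize}
\end{proposition}

\section{Proofs}\label{sec:proofs}

We first deduce the theorem from Lemma~\ref{lem:surgery} and Proposition~\ref{prop:cell}. These two statements are then proved in Sections~\ref{sec:proofsurgery} and~\ref{sec:proofcell}.

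\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}
Take $\Jh$ and $\Omega'$ from Proposition~\ref{prop:cell}, and fix $\omega\in\Omega'$ and $\ell>0$.

\step 1 Cell formula.

For $z>0$, the first limit in (i) follows from \eqref{eq:dictionary} and Proposition~\ref{prop:cell}(b). The second follows by bounded convergence, see Lemma~\ref{lem:surgery}(i). For $z\le0$, every competitor has a strain $\xi_i\le0$, so all quantities in (i) equal $+\infty$.

\step 2 The limit functional on monotone functions.

Let $\mathcal M$ be the set of nondecreasing functions $v:[0,1]\to[0,\ell]$ with $v(0)=0$ and $v(1)=\ell$. Every $v\in\mathcal M$ lies in $BV^\ell(0,1)$ and has $D^sv\ge0$. If $E_n^\ell(\omega,u)<\infty$, then $u\in\mathcal M$. If $\Eh(u)<\infty$, then $u'>0$ a.e.\ and $D^su\ge0$ on $[0,1]$, so $u$ has a representative in $\mathcal M$.

For $v\in\mathcal M$ and $r\in\N$ set
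\[
 t_k:=\frac kr,\qquad z_k:=r\big(v(t_k)-v(t_{k-1})\big),\qquad \Sigma_r(v):=\frac1r\sum_{k=1}^r\Jh(z_k).
\]
We claim that
\begin{equation}\label{eq:sup}
 \Eh(v)=\sup_{r\in\N}\Sigma_r(v).
\end{equation}
Since $z_k\ge r\int_{t_{k-1}}^{t_k}v'\,\mathrm dx$ and $\Jh$ is nonincreasing and convex, Jensen's inequality gives $\Sigma_r(v)\le\Eh(v)$. Conversely, let $w_r$ be the step function equal to $z_k$ on $[t_{k-1},t_k)$. Then $w_r(x)\to v'(x)$ at every $x\in(0,1)$ where $v$ is differentiable, hence a.e.\ by Theorem~\ref{thm:monotone}(ii). As $\Jh$ is continuous and nonnegative, Fatou's lemma gives
\[
 \Eh(v)\le\liminf_{r\to\infty}\int_0^1\Jh(w_r)\,\mathrm dx=\liminf_{r\to\infty}\Sigma_r(v).
\]

\step 3 Liminf inequality.

Let $u_n\to u$ in $L^1(0,1)$. We may assume that $\liminf_nE_n^\ell(\omega,u_n)<\infty$, and pass to a subsequence along which the energies are finite and converge to this value. Then $u_n\in\mathcal M$. By Theorem~\ref{thm:monotone}(i), a further subsequence converges at every point of $[0,1]$ to some $v\in\mathcal M$, and $v=u$ a.e.

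Fix $r$, and let $\xi^n$ be the strains of $u_n$. For large $n$, the blocks $I_{n,k}:=\blk{\lceil nt_{k-1}\rceil}{\lfloor nt_k\rfloor}$, $1\le k\le r$, are disjoint, and $|I_{n,k}|/n\to1/r$. Because $u_n$ is nondecreasing,
\[
 \frac1{|I_{n,k}|}\sum_{i\in I_{n,k}}\xi_i^n\le\frac n{|I_{n,k}|}\big(u_n(t_k)-u_n(t_{k-1})\big)\longrightarrow z_k .
\]
We discard the nonnegative terms of the energy that do not belong to one of these blocks. Proposition~\ref{prop:cell}(a) then gives
\[
 \lim_{n\to\infty}E_n^\ell(\omega,u_n)\ge\sum_{k=1}^r\liminf_{n\to\infty}\frac1nH(I_{n,k},\xi^n)\ge\Sigma_r(v).
\]
By \eqref{eq:sup}, the supremum of the right-hand side over $r$ is $\Eh(u)$.

\step 4 Limsup inequality.

We may assume that $\Eh(u)<\infty$. Let $v\in\mathcal M$ represent $u$, and fix $r$. By \eqref{eq:sup}, $\Sigma_r(v)<\infty$, so all $z_k$ are positive. For $n\ge r$ put
\[
 a_k:=\lfloor nt_k\rfloor,\qquad I_{n,k}:=\blk{a_{k-1}}{a_k},\qquad z_{n,k}:=\frac n{|I_{n,k}|}\big(v(t_k)-v(t_{k-1})\big).
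\]
Then $z_{n,k}\to z_k$ as $n\to\infty$, and $z_{n,k}\ge z_*:=\min_kz_k/r>0$. On each $I_{n,k}$ choose strains in $\mathcal C(I_{n,k},z_{n,k})$ with energy at most $m(I_{n,k},z_{n,k})+1$. Let $u_{n,r}\in\mathcal A_n$ have these strains and satisfy $u_{n,r}(0)=0$. It is increasing, and $u_{n,r}(a_k/n)=v(t_k)$ for all $k$; in particular $u_{n,r}(1)=\ell$. By Lemma~\ref{lem:surgery}(ii) and Proposition~\ref{prop:cell}(b),
\[
 E_n^\ell(\omega,u_{n,r})\le\frac1n\sum_{k=1}^rm(I_{n,k},z_{n,k})+\frac rn\big(1+c(z_*)\big)\ \xrightarrow{n\to\infty}\ \Sigma_r(v)\le\Eh(u).
\]
On $[t_{k-1},a_k/n]$, both $u_{n,r}$ and $v$ take values in $[v(t_{k-1}),v(t_k)]$. These intervals cover $[0,1]$ up to a set of measure at most $r/n$, on which $|u_{n,r}-v|\le\ell$. Hence
\[
 \|u_{n,r}-u\|_{L^1(0,1)}\le\frac\ell r+\frac{\ell r}n .
\]
We can therefore choose $n_1<n_2<\dots$ such that $E_n^\ell(\omega,u_{n,r})\le\Eh(u)+1/r$ and $\|u_{n,r}-u\|_{L^1}\le2\ell/r$ for all $n\ge n_r$. Setting $u_n:=u_{n,r}$ for $n_r\le n<n_{r+1}$ gives a recovery sequence. This proves (ii).

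\step 5 Minimum values.

Every $u$ with $E_n^\ell(\omega,u)<\infty$ has mean strain $\ell$, and $\inf_uE_n^\ell(\omega,u)\le\frac1nm(\blk0n,\ell)$. Proposition~\ref{prop:cell}(a), applied to almost minimizers, and Proposition~\ref{prop:cell}(b) thus give $\inf_uE_n^\ell(\omega,u)\to\Jh(\ell)$. By \eqref{eq:sup} we have $\Eh(v)\ge\Sigma_1(v)=\Jh(\ell)$ for all $v\in\mathcal M$, with equality for $v(x)=\ell x$. This proves (iii).
\end{proof}

\subsection{Gluing and cracking, proof of Lemma~\ref{lem:surgery}}\label{sec:proofsurgery}

\begin{proof}
For (i), take the constant strain $z$ and apply \eqref{eq:key} to each bond. In (ii) and (iii) we may assume that all $\xi_i$ are positive, since otherwise the right-hand side is infinite.

(ii) Consider a term of $H(I,\xi)$ that occurs in none of the sums $H(I_k,\xi)$. Such a term exists only if $K\ge2$, and it involves the last bond of one of $I_1,\dots,I_{r-1}$. For $K\ge2$ the last bond of $I_k$ has strain $z_k\ge z$. By \eqref{eq:key}, these terms sum to at most $(r-1)c(z)$.

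(iii) The hypothesis forces $|I|>2K$. Replace the first $K$ and the last $K$ entries of $\xi$ by $z$. The sum of the entries is now at most $\sum_i\xi_i+2Kz\le|I|z$. Increase the $K$-th entry until the sum equals $|I|z$. The result $\eta$ belongs to $\mathcal C(I,z)$. It agrees with $\xi$ outside a set of $2K$ bonds, and $\eta_i\ge z$ on this set. By \eqref{eq:key}, the terms of $H(I,\eta)$ that involve one of these bonds sum to at most $2Kc(z)$. The remaining terms also occur in $H(I,\xi)$, all of whose terms are nonnegative. Hence $H(I,\eta)\le H(I,\xi)+2Kc(z)$.
\end{proof}

\subsection{The density $\Jh$, proof of Proposition~\ref{prop:cell}}\label{sec:proofcell}

We need the following form of the subadditive ergodic theorem.

\begin{lemma}\label{lem:ergodic}
Let $X(\omega,I)$ be measurable in $\omega$ for each block $I$. Suppose that $0\le X(\omega,I)\le C|I|$, that $X(\omega,I+i)=X(\tau_i\omega,I)$ for $i\in\N$, and that $X(\omega,I\cup I')\le X(\omega,I)+X(\omega,I')$ for consecutive blocks $I,I'$. Then there are a constant $\gamma$ and a set of probability one on which $X(\omega,I_n)/|I_n|\to\gamma$ for every regular sequence $(I_n)$.
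\end{lemma}

\begin{proof}
Put $X_N(\omega):=X(\omega,\blk0N)$, $X_0:=0$ and $\gamma:=\liminf_NX_N/N\in[0,C]$. From $X_{N+1}\le C+X_N\circ\tau_1$ we get $\gamma\le\gamma\circ\tau_1$. Both sides have the same expectation, so they agree almost surely. By ergodicity, $\gamma$ is almost surely a constant, which we again denote by $\gamma$.

Let $\varepsilon>0$. Choose $L$ so large that the event
\[
 B:=\{X_N>(\gamma+\varepsilon)N\text{ for all }N=1,\dots,L\}
\]
has probability at most $\varepsilon$, and let $\nu_N:=\#\{0\le i<N:\tau_i\omega\in B\}$. We cut a block $\blk ab$ into pieces, from left to right, until fewer than $L$ bonds remain. Let $i$ be the first remaining bond. If $\tau_i\omega\notin B$, we cut off a block $\blk i{i+N}$ with $N\le L$ and $X(\omega,\blk i{i+N})\le(\gamma+\varepsilon)N$. Otherwise we cut off the single bond $i$. Subadditivity gives
\[
 X(\omega,\blk ab)\le(\gamma+\varepsilon)(b-a)+C(\nu_b-\nu_a)+CL .
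\]
By Theorem~\ref{thm:birkhoff}, almost surely $\nu_N=N\mathbb P(B)+o(N)$. For such $\omega$ and any regular sequence we have $\nu_{b_n}-\nu_{a_n}=|I_n|\mathbb P(B)+o(b_n)$ and $b_n=O(|I_n|)$. Thus $\limsup_nX(\omega,I_n)/|I_n|\le\gamma+\varepsilon+C\varepsilon$. Letting $\varepsilon\to0$ along a sequence, we find that almost surely this upper limit is at most $\gamma$ for every regular sequence.

In particular $X_N=\gamma N+o(N)$ almost surely. The lower bound follows, since
\[
 X(\omega,I_n)\ge X_{b_n}-X_{a_n}=\gamma|I_n|+o(b_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]\mbox{}

\step 1 Fixed strain.

Fix $z>0$ and put $X(\omega,I):=m(I,z)+c(z)$. This is measurable in $\omega$, because by (A1) the infimum defining $m$ may be taken over a fixed countable dense subset of $\mathcal C(I,z)\cap(0,\infty)^I$. It is stationary by the group property of $(\tau_i)$. For consecutive blocks, concatenating elements of $\mathcal C(I,z)$ and $\mathcal C(I',z)$ gives an element of $\mathcal C(I\cup I',z)$. So $X$ is subadditive by Lemma~\ref{lem:surgery}(ii), and $0\le X\le2c(z)|I|$ by Lemma~\ref{lem:surgery}(i). Lemma~\ref{lem:ergodic} yields a number $\Jh(z)\in[0,\infty)$ and a set $\Omega_z$ of probability one such that
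\begin{equation}\label{eq:fixed}
 \frac{m(I_n,z)}{|I_n|}\to\Jh(z)\qquad\text{for all }\omega\in\Omega_z\text{ and all regular }(I_n).
\end{equation}
Set $\Jh:=+\infty$ on $(-\infty,0]$, and let $\Omega'$ be the intersection of the sets $\Omega_q$ over all rational $q>0$.

\step 2 Monotonicity, continuity and convexity.

We claim that
\begin{equation}\label{eq:midpoint}
 \Jh(z)\le\tfrac12\Jh(z_1)+\tfrac12\Jh(z_2)\qquad\text{whenever }z_1,z_2>0\text{ and }z>\tfrac12(z_1+z_2).
\end{equation}
Take $\omega\in\Omega_z\cap\Omega_{z_1}\cap\Omega_{z_2}$. Concatenate any element of $\mathcal C(\blk0n,z_1)$ with any element of $\mathcal C(\blk n{2n},z_2)$. The strains sum to $n(z_1+z_2)$, which is at most $(2n-2K)z$ for large $n$. By Lemma~\ref{lem:surgery}(ii) and (iii),
\[
 m(\blk0{2n},z)\le m(\blk0n,z_1)+m(\blk n{2n},z_2)+c(\min\{z_1,z_2\})+2Kc(z).
\]
Dividing by $2n$ and using \eqref{eq:fixed} proves \eqref{eq:midpoint}.

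The case $z_1=z_2$ shows that $\Jh$ is nonincreasing. For $z>0$ and small $\varepsilon>0$, \eqref{eq:midpoint} also gives $\Jh(z-\varepsilon)\le\frac12\Jh(z-4\varepsilon)+\frac12\Jh(z+\varepsilon)$. As $\varepsilon\to0$, this yields $\Jh(z-)\le\Jh(z+)$, so $\Jh$ is continuous on $(0,\infty)$. Hence \eqref{eq:midpoint} extends to $z=\frac12(z_1+z_2)$, and $\Jh$ is convex.

It remains to check continuity at $0$. If $\xi\in\mathcal C(I,z)$ has finite energy, then at least half of its entries lie in $(0,2z]$. Therefore
\[
 \Jh(z)\ge\tfrac12\inf\{J_1(\omega,t):\omega\in\Omega,\ 0<t\le2z\},
\]
which tends to $+\infty$ as $z\to0+$ by (A3).

\step 3 Arbitrary strains.

Let $\omega\in\Omega'$. In the situation of (a), take a rational $q>z$. For large $n$ we have $\sum_i\xi_i^n\le(|I_n|-2K)q$, so Lemma~\ref{lem:surgery}(iii) gives
\[
 H(I_n,\xi^n)\ge m(I_n,q)-2Kc(q).
\]
By \eqref{eq:fixed}, the lower limit in (a) is at least $\Jh(q)$. Letting $q\downarrow z$ proves (a).

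In (b), the lower bound follows by applying (a) to almost minimizers. For the upper bound, take a rational $q\in(0,z)$. For large $n$ we have $q|I_n|\le(|I_n|-2K)z_n$ and $c(z_n)\le c(q)$. Applying Lemma~\ref{lem:surgery}(iii) to the elements of $\mathcal C(I_n,q)$ gives
\[
 m(I_n,z_n)\le m(I_n,q)+2Kc(q).
\]
Thus $\limsup_nm(I_n,z_n)/|I_n|\le\Jh(q)$ by \eqref{eq:fixed}. Letting $q\uparrow z$ proves (b).
\end{proof}

\appendix
\section{Appendix}

\begin{theorem}[Birkhoff, see \cite{Walters}]\label{thm:birkhoff}
Let $T$ be an ergodic, measure preserving transformation of a probability space and let $g$ be integrable. Then $\frac1N\sum_{i=0}^{N-1}g\circ T^i\to\mathbb E[g]$ almost surely.
\end{theorem}

\begin{theorem}[Helly and Lebesgue, see \cite{Natanson}]\label{thm:monotone}\mbox{}
\begin{itemize}
\item[(i)] A uniformly bounded sequence of nondecreasing functions on $[0,1]$ has a subsequence that converges at every point of $[0,1]$.
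\item[(ii)] A nondecreasing function $v:[0,1]\to\R$ is differentiable a.e. Its derivative $v'$ is the density of the absolutely continuous part of $Dv$, and $\int_s^tv'\,\mathrm dx\le v(t)-v(s)$ for $0\le s<t\le1$.
\end{itemize}
\end{theorem}

\end{document}
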